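\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf EXPONENTIALLY LARGE LIFETIME FLUCTUATIONS\\ IN ANNULAR OPTICAL CAVITIES}
\vspace{10mm}

{ABSTRACT}\\
\parbox[t]{30pc}{\footnotesize
We prove from the wave equation that the lifetime of a whispering gallery mode in a coated dielectric cylinder changes by a factor exponentially large in the wavenumber $k$ when a metallic inclusion is altered on the scale of a wavelength. The width $\Gamma$ has of order $k^2$ peaks, and we determine their shape. A $\Gamma^{-3/2}$ law for the widths follows without random-matrix theory or any hypothesis on the ray dynamics. The coating must be sufficiently opaque and have generic reflection phases. The central step is a lower bound on every tunneling matrix element.}
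\end{center}

\vspace{5mm}
Whispering gallery (WG) modes give dielectric microresonators their very high quality factors \cite{Vahala}. An inclusion placed inside the caustic of such a mode is invisible to the rays that support it, yet it can control the lifetime. Hackenbroich and N\"ockel \cite{HN} found numerically that the width of a WG mode in a coated cylinder varies by orders of magnitude as an off-center metallic rod is changed. They explained this by tunneling into broad resonances, using a model Hamiltonian with postulated couplings. Under a random-matrix assumption they also announced the distribution $P(\Gamma)\sim\Gamma^{-3/2}$.

Here we establish these effects as consequences of the wave equation and determine their size at short wavelength, for a strongly reflecting coating with generic phase shifts. We show that every level crossing of the WG mode is avoided and involves just one other state. At a finite fraction of the crossings the WG mode becomes as broad as a mode at normal incidence, up to a power of $k$. Between crossings it is exponentially narrower.

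Dynamical tunneling \cite{DH} in the closed annular billiard was studied in Refs.~\cite{Bohigas,Doron}. Statistical models give Cauchy-type laws for splittings \cite{Leyvraz} and for square roots of widths \cite{ZDB}. Leyvraz and Ullmo \cite{Leyvraz} pointed out that such laws are insensitive to level correlations. For annular microcavities, hybridization at avoided crossings has been computed \cite{Wiersig}, and average tunneling rates have been predicted from a random-wave ansatz \cite{Baecker}. Rigorous work has treated resonance shifts caused by small particles \cite{Ammari}, and has used the motion of levels to find localized eigenfunctions at typical parameter values \cite{Hassell,Gomes}. The peaks occur at the exceptional values, and proving that they exist requires a {\em lower} bound on the tunneling amplitude. The non-crossing rule is known for generic changes of shape \cite{Teytel}, but this gives no such bound and does not apply to two circles. To our knowledge the fluctuations have not previously been proved for a cavity with mixed phase space.

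We consider a cylinder of unit radius and index $n>1$ in air. It contains a perfectly reflecting rod of radius $a$, displaced by $\delta$ along the axis $\phi=0$. As in Ref.~\cite{HN} we hold $\rho=a+\delta<1$ fixed. The radius varies in an interval $I=[a_-,a_+]\subset(\rho/2,\rho)$, so that $0<\delta<a$. With $E=n^2k^2$, the field obeys $(\nabla^2+E)\Psi=0$ in the dielectric, vanishes on the rod, and is outgoing with wavenumber $k$ outside. We treat fields even in $\phi$ and expand them for $r>\rho$ as $\sum_{p\ge0}\Psi_p(r)e_p(\phi)$, with normalized $e_p\propto\cos p\phi$. The coating at $r=1$ connects the inner and outer fields by
\be\label{match}
\Psi_p^>=\Psi_p^<+\ell_p\,\partial_r\Psi_p^<,\qquad
\partial_r\Psi_p^>-\partial_r\Psi_p^<=\eta E\,\Psi_p^> .
\ee
For $\ell_p=0$ this is the $\delta$-function film of Ref.~\cite{HN}. The real lengths $\ell_p$ describe angle-dependent phase shifts. They conserve flux and angular momentum, so only the rod couples different harmonics.

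Let $\kappa$ be the $u$-th zero of the Bessel function $J_m$. The WG mode $(u,m)$ has $E\approx\kappa^2$ and angle of incidence $\sin\chi=s=m/\kappa$. We fix $s_0>\rho_*=\max(\rho,1/n)$ and admit every mode with $s\ge s_0$. Its rays miss the rod and are totally reflected. The small parameter of the problem is
\be\label{tau}
\tau=e^{-\kappa S},\qquad S=s\,\mathrm{arccosh}(s/\rho_*)-\sqrt{s^2-\rho_*^2}.
\ee
To define a generic coating we fix any $\nu\ge3$ and put $N=\lceil2\kappa\rceil$. We set $\ell_p=0$ for $p>N$, and take $b_p=1/\ell_p$, $p\le N$, independent and uniformly distributed in $[\kappa^\nu,2\kappa^\nu]$. The phase shifts are thus of order $\kappa^{1-\nu}$, an arbitrarily high power of the wavelength.

Below, $c$ and $C$ are positive constants depending only on $n,\rho,I,s_0,\nu$. They may change from line to line. We write $X\preceq Y$ or $X=\tO(Y)$ if $|X|\le\kappa^CY$. In particular, $X\succeq1$ means $X\ge\kappa^{-C}$.

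Without the rod and for $\eta=\infty$, the normalized WG mode is $\Phi_0\propto J_m(\sqrt{E_0}r)e_m$, with $E_0=n^2k_0^2=\kappa^2+O(1/\kappa)$. In the full problem we define the WG resonance as the resonance with $|E-E_0|<\sqrt\tau$ whose normalized interior field has the largest overlap with $\Phi_0$. We measure its width $\Gamma=-\im k$ by $\gamma=(n\eta\kappa)^2\Gamma$. In these units a mode of the empty cylinder at normal incidence has $\gamma\approx1$. Our result is the following.

{\em Let $\kappa$ be sufficiently large. With probability at least $1-1/\kappa$, the phase shifts are such that (i)--(iii) hold for all $\eta\ge\exp(\kappa^3)$.}

(i) {\em There are $[a_+^2-a_-^2+o(1)]\kappa^2/8$ crossing points $a_\mu\in I$, at mutual distances $\succeq1$. For every $a\in I$, with $a_\mu$ the nearest crossing,
\be\label{shape}
\sqrt{\gamma(a)}=\left[\frac{\gamma_\mu}{2}\left(1-\frac{|a-a_\mu|}{\sqrt{(a-a_\mu)^2+\Delta_\mu^2}}\right)\right]^{1/2}+\tO(\tau).
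\ee
The parameters do not depend on $\eta$. They obey $0\le\gamma_\mu\preceq1$ and $\exp(-\kappa^{5/2})\preceq\Delta_\mu\preceq\tau$.}

(ii) {\em Every subinterval of $I$ of length $d\ge C/\kappa$ contains at least $c\kappa^2d$ broad crossings, meaning crossings with $\gamma_\mu\succeq1$. If $n\rho<1$, all crossings are broad.}

(iii) {\em For $y\ge\kappa^C\tau^2$, the set $\{a\in I:\gamma(a)>y\}$ has a length between $\mathcal{L}(y+y/\kappa)$ and $\mathcal{L}(y-y/\kappa)$, where}
\be\label{dist}
\mathcal{L}(y)=\sum_{\mu:\ \gamma_\mu>2y}\Delta_\mu\,\frac{\gamma_\mu-2y}{\sqrt{y(\gamma_\mu-y)}} .
\ee

Thus $\gamma\preceq\tau^2$ midway between any two crossings, while $\gamma\succeq1$ at a broad crossing. The lifetime changes by a factor of at least $\kappa^{-C}e^{2\kappa S}$, and it does so of order $\kappa^2$ times. The rest of the paper proves these statements.

We begin with the closed cavity, $\eta=\infty$. Let $\cH(a)$ be $-\nabla^2$ on even functions that vanish on the rod and satisfy $\psi_p+\ell_p\partial_r\psi_p=0$ at $r=1$. Its eigenvalues and real normalized eigenfunctions are $E_j$ and $\psi_j$, and levels are counted with multiplicity. The same operator without the rod is $\cH_0$. We write $\hat\psi=(\psi_0(1),\dots,\psi_N(1))$ for the vector of boundary harmonics of a function $\psi$. Three elementary estimates will be needed.

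First, let $\Phi=\Theta(r)\Phi_0$, where $\Theta$ rises smoothly from $0$ to $1$ between $\rho+1/\kappa$ and $\rho+2/\kappa$. Kapteyn's inequality \cite{DLMF}, $|J_m(mx)|\le\exp\{-m[\mathrm{arccosh}(1/x)-\sqrt{1-x^2}]\}$ for $0<x\le1$, gives
\be\label{quasi}
\|\Phi-\Phi_0\|\preceq\tau,\qquad \|(\cH-E_0)\Phi\|\preceq\tau .
\ee
Hence $\cH$ always has a level within $\tO(\tau)$ of $E_0$.

Second, let $\alpha$ be the polar angle about the center of the rod. As $a$ grows, the surface of the rod advances with normal velocity $1-\cos\alpha$. Hadamard's variational formula reads
\be\label{Had}
\frac{dE_j}{da}=Q(\psi_j),\qquad Q(\psi)=\oint_{\rm rod}(1-\cos\alpha)\,|\partial_n\psi|^2 .
\ee
By elliptic regularity, $\sup|\partial_n\psi_j|\preceq1$ for $E_j=O(\kappa^2)$. These levels therefore rise with speed $\preceq1$.

Third, no state can avoid the outer boundary. For $|E-\kappa^2|\le3$ and $\psi$ in the domain of $\cH$,
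\be\label{obs}
\|\psi\|\preceq|\hat\psi|+\|f\|,\qquad f=(\cH-E)\psi .
\ee
To see this, multiply $f$ by ${\bf x}\cdot\nabla\psi$, with ${\bf x}$ measured from the center of the rod, and integrate (Rellich's identity). The result is
\[
2E\|\psi\|^2+a\oint_{\rm rod}|\partial_n\psi|^2\le C\oint_{r=1}\left(|\nabla\psi|^2+E\psi^2\right)+C\|f\|\,\|\nabla\psi\| ,
\]
where $\|\nabla\psi\|^2\le E\|\psi\|^2+\|f\|\|\psi\|$. The harmonics $p\le N$ contribute $\tO(|\hat\psi|^2)$ to the outer integral. For $p>N$ we have $\psi_p(1)=0$. Green's formula with the function $\Theta J_p(\sqrt Er)/J_p(\sqrt E)\le r^{p/2}$ then gives $\sum_{p>N}|\partial_r\psi_p(1)|^2\le C\|f\|^2+e^{-c\kappa}\|\psi\|^2$. This proves Eq.~(\ref{obs}), and the same argument applies to $\cH_0$.

We next exclude accidental clusters of levels. For a suitable $w=\kappa^{-C}$, the following holds with probability at least $1-1/(2\kappa)$.

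(A) {\em No other level of $\cH_0$ lies within $w$ of $E_0$. For every $a\in I$, an interval of length $w$ in $[\kappa^2-2,\kappa^2+2]$ contains at most two levels of $\cH(a)$. For $a=a_\pm$ it contains at most one.}

A level of $\cH_0$ near $E_0$ must belong to a harmonic $p\le N$, $p\ne m$. It rises with $b_p$ at the rate $\hat\psi_p^2\succeq1$, by Eq.~(\ref{obs}), while $E_0$ stays fixed. The first assertion therefore fails with probability $\preceq w$.

For the others, let $\Lambda(E)$ be the Dirichlet-to-Neumann matrix. Its element $\Lambda_{pq}$, $p,q\le N$, is $\partial_rU_p(1)$ for the solution $U$ of the Helmholtz equation that vanishes on the rod and equals $e_q$ at $r=1$. It is symmetric and independent of $B=\mathrm{diag}(b_p)$, and $\im\Lambda<0$ for $\im E>0$. The Green function of $\cH$ on the boundary is
\be\label{G}
G(E)=[\Lambda(E)+B]^{-1}=\sum_j\frac{\hat\psi_j\hat\psi_j^T}{E_j-E}.
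\ee
We use Minami's estimate \cite{Minami} in the form given by Graf and Vaghi \cite{GV}. For any $l\times l$ matrix $A$ with $\im A>0$,
\[
\int d^lv\,\det\im[\mathrm{diag}(v)-A]^{-1}\le\pi^l .
\]
Each principal $l\times l$ block of $G(E+i\epsilon)$ has this form, with $v$ the corresponding $b_p$. The sum of all principal $l\times l$ minors of $\im G$ thus has mean $\preceq1$ for $l=2,3$. If $l$ levels lie within a small distance $\epsilon$ of $E$, Eq.~(\ref{obs}) gives $|\hat\psi|\succeq\|\psi\|$ on their span, and the sum is $\succeq\epsilon^{-l}$. This event has probability $\preceq\epsilon^l$. Now cover the region of $(a,E)$ by a grid of spacing $w$. Since level speeds are $\preceq1$, a triple anywhere produces a triple at one of the $O(w^{-2})$ grid points, with $\epsilon\preceq w$. Its probability is $\preceq w^{-2}w^3$. Likewise, a pair at $a_\pm$ has probability $\preceq w^{-1}w^2$. This proves (A).

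Close pairs of levels cannot be excluded, and we must show that they never become degenerate. Apart from a further event of probability $1/(2\kappa)$, the following holds.

(B) {\em For every $a\in I$, any two levels of $\cH(a)$ in $[\kappa^2-1,\kappa^2+1]$ are at least $g=\exp(-\kappa^{5/2})$ apart.}

Suppose that (A) holds and (B) fails. Then on a set of $(a,E)$ of area at least $g^2$, two levels lie within $\tO(g)$ of $E$, and the others contribute $\tO(1)$ to Eq.~(\ref{G}). By Eq.~(\ref{obs}), the $(N+1)\times2$ matrix formed by the two vectors $\hat\psi_j$ has singular values $\succeq1$. By the Cauchy--Binet formula, so does its restriction to some pair of rows $p<q$. The inverse of the corresponding $2\times2$ block of $G$ is then small:
\be\label{Schur}
\begin{pmatrix}b_p+\Sigma_{pp}&\Sigma_{pq}\\ \Sigma_{pq}&b_q+\Sigma_{qq}\end{pmatrix}=\tO(g).
\ee
Here $\Sigma$ is the Schur complement obtained by eliminating the other harmonics, and it does not depend on $b_p$ or $b_q$. Averaging over these two variables, the diagonal conditions have probability $\tO(g^2)$. Comparing the mean area on which Eq.~(\ref{Schur}) holds with $g^2$, we find
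\be\label{fail}
\mathrm{Prob}[\text{(A) holds, (B) fails}]\preceq
\sup_{a,\,p<q}\int_{\kappa^2-2}^{\kappa^2+2}dE\;\mathrm{Prob}\left[\,|\Sigma_{pq}|\le\kappa^Cg\,\right].
\ee
We will show that the right side is smaller than every power of $1/\kappa$, by reducing $\Sigma_{pq}$ to a problem of electrostatics.

Let $\epsilon$ be any fixed negative power of $\kappa$, and let a prime denote deletion of the rows and columns $p,q$. The polynomial $\Sigma_{pq}\det(\Lambda'+B')$ is affine in each of the $N-1$ remaining $b_j$, and the coefficient of their product is $\Lambda_{pq}$. An affine function obeys $|xb_j+y|\ge\epsilon|x|$ except with probability at most $2\epsilon$. Treating one variable at a time, the modulus of the polynomial is at least $\epsilon^N|\Lambda_{pq}|$ except with probability $2N\epsilon$. The poles of $\Lambda$ are among the Dirichlet levels $E_j^D$ of the annulus, and
\be\label{Lbound}
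\|\Lambda(E)\|\preceq1+\max_j|E-E_j^D|^{-1},\qquad |E|\le12\kappa^2 .
\ee
This bounds the determinant from above. Hence
\be\label{SL}
|\Sigma_{pq}|\ge e^{-O(\kappa\ln\kappa)}\,|\Lambda_{pq}(E)|
\ee
outside a set of $(E,B)$ of measure $\preceq\epsilon$, where the implied power of $\kappa$ does not depend on $\epsilon$.

At $E=0$ the matrix element can be calculated. Put $z=re^{i\phi}$. The map $M(z)=(z-z_0)/(1-z_0z)$ takes the cavity to a concentric annulus $e^{-\beta}<|M|<1$, with $0<z_0<1$ because $\delta>0$. Expand $z^p=\sum_jA_{pj}M^j$, so that $A_{p0}=z_0^p$. The Dirichlet integral is conformally invariant. Up to the normalization of the $e_p$, the element $\Lambda_{pq}(0)$ is therefore
\be\label{static}
\frac{2\pi}{\beta}z_0^{p+q}+\pi\sum_{j\ge1}j\coth(j\beta)A_{pj}A_{qj}
=\frac{2\pi}{\beta}z_0^{p+q}+2\pi q\sum_{l\ge1}[z^q]\,T_l(z)^p .
\ee
Here $T_l=M^{-1}(tM)$ with $t=e^{-2l\beta}$, and $[z^q]$ denotes a Taylor coefficient. To obtain the right side, insert $\coth j\beta=1+2\sum_le^{-2jl\beta}$. The sum $\sum_jjt^jA_{pj}A_{qj}$ is the Dirichlet product of $T_l^p$ and $z^q$ on the unit disk, and can be evaluated in the variable $z$. The term with $t=1$ vanishes because $p\ne q$. Now
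\[
T_l(0)=\frac{z_0(1-t)}{1-tz_0^2},\qquad
\frac{dT_l}{dz}=\frac{t(1-z_0^2)^2}{[1-tz_0^2-z_0(1-t)z]^2},
\]
so all Taylor coefficients of $T_l$ are positive. No cancellation occurs in Eq.~(\ref{static}), and $\Lambda_{pq}(0)\ge cz_0^{p+q}\ge e^{-C\kappa}$ uniformly on $I$.

Cartan's estimate carries this bound to high frequency. (For its use in level spacing estimates for random operators, see Ref.~\cite{DE}.) It states \cite{Levin} that if $F$ is analytic for $|E|\le2eR$ and $F(0)=1$, then
\[
\ln|F(E)|\ge-\left[2+\ln\frac{3e}{2\epsilon}\right]\ln\max|F|
\]
for $|E|\le R$, outside disks whose radii sum to at most $4\epsilon R$. Take $R=2\kappa^2$. There are $O(\kappa^2)$ Dirichlet levels below $13\kappa^2$, so we can choose $R_1\in[11\kappa^2,12\kappa^2]$ at distance at least $c$ from all of them. The function $\Lambda_{pq}(E)\prod_{E_j^D<R_1}(E_j^D-E)/R_1$ is analytic for $|E|\le R_1$. By Eq.~(\ref{Lbound}) and the maximum principle it is bounded there by $e^{C\kappa^2}$. At the origin it exceeds $e^{-C\kappa^2\ln\kappa}$. Consequently $|\Lambda_{pq}(E)|\ge e^{-O(\kappa^2\ln^2\kappa)}$ for $0\le E\le2\kappa^2$, outside a set of length $16\epsilon\kappa^2$. With Eq.~(\ref{SL}) this gives $|\Sigma_{pq}|>\kappa^Cg$ outside a set of measure $\preceq\epsilon$. Since $\epsilon$ was an arbitrary power, Eq.~(\ref{fail}) proves (B).

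From now on we fix phase shifts for which (A) and (B) hold, and open the cavity. Eliminating the outer field from Eq.~(\ref{match}) replaces $\ell_p$ by $\ell_p+\lambda_p$, where
\[
\lambda_p=\frac1{\eta E-Z_p},\qquad Z_p=\frac{kH_p'(k)}{H_p(k)},
\]
and $H_p$ is the Hankel function of the first kind. For $|E-E_0|\le1$ its uniform asymptotics \cite{DLMF} give $Z_p=-p+O(\kappa)$. Hence $|\lambda_p|\le2\,\mathrm{Re}\lambda_p\le1/\eta$. Let $\cH_E$ be the operator with this boundary condition. For $U=\cH_E^{-1}f$ and $\tilde U=\cH^{-1}\tilde f$, Green's formula gives
\[
\int\tilde f\,(\cH_E^{-1}-\cH^{-1})f=\sum_p\lambda_p\,\partial_rU_p(1)\,\partial_r\tilde U_p(1).
\]
The energy identity bounds $\sum|\lambda_p||\partial_rU_p|^2$ by $C\|f\|^2$, and elliptic regularity gives $\sum|\partial_r\tilde U_p|^2\preceq\|\tilde f\|^2$. The two inverses thus differ by $\tO(\eta^{-1/2})$, which is much smaller than $g\tau$.

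By (B), each level $E_j$ near $E_0$ therefore becomes a simple eigenvalue $\mathcal{E}_j(E)=E_j+\tO(\eta^{-1/2})$ of $\cH_E$, analytic in $E$, with eigenfunction $\Psi=\psi_j+\tO(\tau)$ \cite{Kato}. Cauchy's estimate gives $d\mathcal{E}_j/dE=\tO(\eta^{-1/2})$. The resonance condition $E=\mathcal{E}_j(E)$ then has exactly one solution, and $\im E=[1+\tO(\eta^{-1/2})]\,\im\mathcal{E}_j(\mathrm{Re}E)$. For real $E$ the flux balance is
\be\label{flux}
-\im\mathcal{E}_j=\frac2\pi\sum_p\frac{|\partial_r\Psi_p(1)|^2}{|H_p(k)|^2\,|\eta E-Z_p|^2}.
\ee
The radial equation on $\rho<r<1$ bounds the boundary data of each harmonic by its norm, up to powers of $\kappa$ and $p$. By Debye's formula, $|H_m|^{-2}\preceq\tau^2$, and $|H_p|^{-2}$ decreases at least geometrically for $p>m$. For a level with $E_j-E_0=\tO(\tau)$ we conclude that
\be\label{rad}
\sqrt\gamma=\|\psi_j\|_{\rm rad}+\tO(\tau),\qquad
\|\psi\|_{\rm rad}^2=\frac{\kappa^2}{\pi k_0E_0^2}\sum_{p<m}\frac{b_p^2\,\hat\psi_p^2}{|H_p(k_0)|^2}.
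\ee
All weights in this sum are $\preceq1$, and those of the refracting channels $p\le k_0$ are $\succeq1$. Note that $\|\Phi\|_{\rm rad}=0$.

We can now derive a two-level Hamiltonian of the kind postulated in Ref.~\cite{HN}. Let $w_1\ll w$ be a negative power of $\kappa$, to be fixed below. If only one level of $\cH(a)$ lies within $w_1$ of $E_0$, Eq.~(\ref{quasi}) shows that its eigenfunction is $\Phi+\tO(\tau)$, also in the energy norm. Then $\gamma\preceq\tau^2$.

Suppose instead that at $a=a_*$ there is a second such level. By (A), all further levels are at least $w/2$ away from $E_0$. Map the cavity with radius $a$ onto that with radius $a_*$ by a deformation linear in $a-a_*$ and confined to $r<\rho+1/\kappa$, including the Jacobian to preserve the norm. This leaves $\Phi$ and $(\cH-E_0)\Phi$ unchanged. It turns $\cH(a)$ into an analytic family of forms with coefficients $\tO(1)$. The projector $\Pi(a)$ on the two levels is then analytic in a complex disk $|a-a_*|<2r_0$, where $r_0\succeq1$ is independent of $w_1$ \cite{Kato}. We take $r_0$ so small that both levels remain within $w/8$ of $E_0$. By (A), the disk does not contain $a_\pm$.

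Choose an analytic basis of the range of $\Pi$, real and orthonormal for real $a$, with $\varphi_1\propto\Pi\Phi$ and $\varphi_2\perp\varphi_1$. In this basis
\be\label{two}
\cH-E_0=\begin{pmatrix}h&V\\V&h+D\end{pmatrix}.
\ee
By Eq.~(\ref{quasi}), $\varphi_1-\Phi$, $h$ and $V$ are $\tO(\tau)$ throughout the disk. So are their derivatives for $|a-a_*|<r_0$. The derivatives of $D$ and $\hat\varphi_2$ are $\tO(1)$ there.

The detuning $D$ cannot vary slowly. One of the two eigenfunctions, $\psi$, has squared overlap at most $1/2$ with $\Phi_0$. Continue it by zero into the rod. Then $(\cH_0-E)\psi$ is a source on the surface of the rod with strength $\partial_n\psi$. By (A), the resolvent of $\cH_0$ is $\tO(1)$ on the complement of $\Phi_0$, so $\oint|\partial_n\psi|^2\succeq1$. Since $\sup|\partial_n\psi|\preceq1$, an arc $|\alpha|<\kappa^{-C}$ carries less than half of this integral. Thus $Q(\psi)\succeq1$. Applying Eq.~(\ref{Had}) to the trace of Eq.~(\ref{two}) gives $dD/da\succeq1$.

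We now fix $w_1$ so small that $D$ has a zero $a_\mu$ within $r_0/4$ of $a_*$. These zeros are the crossing points. They are more than $r_0/2$ apart, because $D$ is monotonic and its definition does not depend on $a_*$. Define
\[
\Delta_\mu=\frac{2|V(a_\mu)|}{D'(a_\mu)},\qquad \gamma_\mu=\|\varphi_2(a_\mu)\|^2_{\rm rad}.
\]
The level splitting at $a_\mu$ is $2|V(a_\mu)|$, so (B) yields $g\preceq\Delta_\mu\preceq\tau$. The eigenfunction with the larger WG component is $\varphi_1\cos\theta-\varphi_2\sin\theta$, where $|\theta|\le\pi/4$ and
\be\label{theta}
|\tan2\theta|=\left|\frac{2V}{D}\right|=\frac{\Delta_\mu}{|a-a_\mu|}+\tO(\tau).
\ee
Its level is $E_0+h-V\tan\theta=E_0+\tO(\tau)$. Because $(a-a_\mu)\sin\theta=\tO(\tau)$, we may replace $\hat\varphi_2(a)$ by $\hat\varphi_2(a_\mu)$ in Eq.~(\ref{rad}). This gives $\sqrt\gamma=\sqrt{\gamma_\mu}\,|\sin\theta|+\tO(\tau)$, which is Eq.~(\ref{shape}). The two resonances can exchange their order of overlap only if $|\theta|=\pi/4+\tO(\tau)$, and then both obey this formula. At values of $a$ with only one level within $w_1$ of $E_0$, the bound on level speeds gives $|a-a_\mu|\succeq1$, and both sides of Eq.~(\ref{shape}) are $\tO(\tau)$.

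To count the crossings, put $E_1=E_0+\sqrt\tau$. By Eq.~(\ref{two}), exactly one level passes through $E_1$ near each $a_\mu$, at a distance $\tO(\sqrt\tau)$, and none does so elsewhere. The number of levels below $E_1$ differs by at most $N+1$ from its Dirichlet value. By Weyl's law for even states it is $[1-a^2+o(1)]\kappa^2/8$. This completes the proof of (i).

An avoided crossing produces a high peak only if the partner state radiates. For $n\rho>1$ this is not automatic, since states that touch the rod may still be totally reflected. We count the radiating partners by an argument in the spirit of Wigner's bound on the derivative of a phase shift \cite{Wigner}. Consider the channels $p<L$, where $L$ is the largest even integer below $\frac12\kappa\min(1/n,2a_--\rho)$. Let $X_p+iY_p$ be $H_p(\sqrt{E_1}r)$ times a constant phase, chosen so that $X_p$ obeys the boundary condition of $\cH$ at $r=1$. With $\sigma_p=(\partial_r+b_p)Y_p(1)$, the Wronskian gives $X_p(1)\sigma_p=2/\pi$.

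Drive the closed cavity at energy $E_1$ with boundary sources $(\partial_r+b_p)U_p(1)=\sigma_px_p$, $p<L$. In these channels the response is
\[
U_p=x_pY_p+(Kx)_pX_p,\qquad
K_{pq}=\frac\pi2\,\sigma_pG_{pq}(E_1)\sigma_q-\delta_{pq}\frac{Y_p(1)}{X_p(1)} .
\]
The $L\times L$ matrix $K(a)$ is real and symmetric. Hadamard's formula for the Green function gives $-x^\dagger(dK/da)x=(\pi/2)\,Q(U)$.

The origin lies inside the rod. Hence $W=\sum_{p<L}\xi_p(X_p+iY_p)e_p$ solves the Helmholtz equation throughout the cavity, and Green's formula yields
\be\label{Green}
\frac2\pi\left|\xi^T(1-iK)x\right|=\left|\oint_{\rm rod}W\,\partial_nU\right| .
\ee
For each pair of channels $(p,p+1)$ with $p$ even, choose a unit vector $\xi$ in that pair such that $W$ vanishes at $r=\rho$, $\phi=0$. On the surface of the rod $\kappa r\ge2L$, so Debye's expansion gives $|H_p|\asymp\kappa^{-1/2}$ and $\partial_r\ln(H_{p+1}/H_p)=O(1)$. Also $|\cos p\phi-\cos(p+1)\phi|\le|\phi|$. Therefore $|W|\le C\kappa^{-1/2}|\alpha|$ on the rod, and the square of the right side of Eq.~(\ref{Green}) is at most $CQ(U)/\kappa$. Set $x=(1-iK)^{-1}\xi^*$ and sum over the $L/2$ orthonormal vectors $\xi$. For the total phase $\vartheta=\mathrm{tr}\arctan K$ we obtain, between the poles of $K$,
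\be\label{wind}
\frac{d\vartheta}{da}=\mathrm{tr}\left[(1+iK)^{-1}\frac{dK}{da}(1-iK)^{-1}\right]\le-c\kappa L .
\ee

Since $|\vartheta|\le\pi L/2$, this decrease must be compensated at the poles. Each crossing contributes at most one pole, of rank one, at which $\vartheta$ jumps up by $\pi$. A narrow crossing, however, has almost no net effect. Let $\epsilon<r_0/4$ be a negative power of $\kappa$, suppose $\gamma_\mu\le\epsilon^2$, and compare the block $p,q<L$ of Eq.~(\ref{G}) at $a_\mu\pm\epsilon$. The WG level contributes $\tO(\tau^{3/2}/\epsilon^2)$. Its partner has numerator $\tO(\epsilon^2)$ and a denominator of modulus $\succeq\epsilon$. The remaining sum is analytic and $\tO(1)$ in the disk, and so changes by $\tO(\epsilon)$. The net change of $\vartheta$ is therefore $\tO(\epsilon)$, with a power of $\kappa$ independent of $\epsilon$.

Choose $\epsilon$ so small that these changes sum to less than $1$, and that the intervals $|a-a_\mu|\le\epsilon$ have total length below $\kappa^{-2}$. If an interval of length $d$ contains $\mathcal{N}$ crossings with $\gamma_\mu>\epsilon^2$, then Eq.~(\ref{wind}) gives
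\[
\pi\mathcal{N}\ge c\kappa Ld-\pi L-C .
\]
This is the first assertion of (ii).

For the second, let $n\rho<1$ and $\varphi=\varphi_2(a_\mu)$. Since $(\cH-E_0)\varphi=\tO(\tau)$, Eq.~(\ref{obs}) gives $|\hat\varphi|\succeq1$. Continue $\varphi$ by zero into the rod. For $p\ne m$ we have $|\hat\varphi_p|=|\oint_{\rm rod}R_p\,\partial_n\varphi|+\tO(\tau)$, where $R_p\propto J_p(\sqrt{E_0}r)e_p$ is the response of the empty cylinder to a unit boundary source $e_p$. By (A), $\|R_p\|\preceq1$. For $p>k_0$ the rod lies a finite distance inside the caustic of $R_p$, so $\hat\varphi_p$ is exponentially small. The same holds for $p=m$: as $\varphi\perp\Phi$, we may use the reduced resolvent, and $R_m$ is then a combination of $J_m$ and $rJ_m'$. Thus $\sum_{p\le k_0}\hat\varphi_p^2\succeq1$, and $\gamma_\mu\succeq1$. In this regime the exponent $2\kappa S$ of the peak-to-background ratio is exact, because the term $p=m$ of Eq.~(\ref{flux}) alone gives $\gamma\succeq\tau^2$ between the peaks.

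The distribution of widths now follows from the line shape. For $y\ge\kappa^C\tau^2$ with $C$ large enough, the error in Eq.~(\ref{shape}) shifts the threshold $y$ by a relative amount below $1/\kappa$. The main term exceeds $\sqrt y$ on an interval of length $2\Delta_\mu\cot2\theta$, where $\sin^2\theta=y/\gamma_\mu<1/2$. This is the summand in Eq.~(\ref{dist}). These intervals have length $\preceq\tau/\sqrt y$, so they are disjoint and lie in $I$. This proves (iii). If $n\rho<1$ and $a$ is uniformly distributed in $I$, we obtain
\be\label{law}
\mathrm{Prob}(\gamma>y)=\frac{1+O(1/\kappa)}{(a_+-a_-)\sqrt y}\sum_\mu\Delta_\mu\sqrt{\gamma_\mu},
\qquad \kappa^C\tau^2\le y\le\kappa^{-C}.
\ee
This is the law $P(\Gamma)\sim\Gamma^{-3/2}$ in integrated form, with a nonzero prefactor and an exponentially wide range of validity. For $n\rho\ge1$, Eq.~(\ref{law}) holds for the contribution of the broad crossings. Any long-lived partner adds a term with the same power, cut off at $y=\gamma_\mu/2$ as in Eq.~(\ref{dist}).

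In summary, the WG lifetimes of the open annular billiard fluctuate by exponentially large factors, and the number, shape and statistics of the peaks follow from the wave equation. The geometry of Ref.~\cite{HN} is included, but its numerical example ($m=30$, $\eta=1$, $\ell_p=0$) lies outside our asymptotic regime. The phase shifts serve only to exclude accidental degeneracies, which we cannot rule out when they vanish exactly. The condition $\eta\ge\exp(\kappa^3)$ comes from our bound on the smallest splitting and is presumably far from optimal. A bound $g\ge e^{-C\kappa}$ would relax it to $\eta\ge e^{C\kappa}$ with no other change in the argument.

\begin{thebibliography}{99}
\bibitem{Vahala} K.~J.~Vahala, Nature {\bf 424}, 839 (2003).
\bibitem{HN} G.~Hackenbroich and J.~U.~N\"ockel, Europhys.\ Lett.\ {\bf 39}, 371 (1997).
\bibitem{DH} M.~J.~Davis and E.~J.~Heller, J.\ Chem.\ Phys.\ {\bf 75}, 246 (1981).
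\bibitem{Bohigas} O.~Bohigas, D.~Boos\'e, R.~Egydio de Carvalho and V.~Marvulle, Nucl.\ Phys.\ A {\bf 560}, 197 (1993).
\bibitem{Doron} E.~Doron and S.~D.~Frischat, Phys.\ Rev.\ Lett.\ {\bf 75}, 3661 (1995); S.~D.~Frischat and E.~Doron, Phys.\ Rev.\ E {\bf 57}, 1421 (1998).
\bibitem{Leyvraz} F.~Leyvraz and D.~Ullmo, J.\ Phys.\ A {\bf 29}, 2529 (1996).
\bibitem{ZDB} J.~Zakrzewski, D.~Delande and A.~Buchleitner, Phys.\ Rev.\ E {\bf 57}, 1458 (1998).
\bibitem{Wiersig} J.~Wiersig and M.~Hentschel, Phys.\ Rev.\ A {\bf 73}, 031802(R) (2006).
\bibitem{Baecker} A.~B\"acker, R.~Ketzmerick, S.~L\"ock, J.~Wiersig and M.~Hentschel, Phys.\ Rev.\ A {\bf 79}, 063804 (2009); A.~B\"acker, R.~Ketzmerick and S.~L\"ock, Phys.\ Rev.\ E {\bf 82}, 056208 (2010).
\bibitem{Ammari} H.~Ammari, A.~Dabrowski, B.~Fitzpatrick and P.~Millien, arXiv:1810.10772.
\bibitem{Hassell} A.~Hassell, Ann.\ Math.\ {\bf 171}, 605 (2010).
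\bibitem{Gomes} S.~Gomes, {\em Percival's conjecture for the Bunimovich mushroom billiard}, arXiv:1504.07332.
\bibitem{Teytel} M.~Teytel, Commun.\ Pure Appl.\ Math.\ {\bf 52}, 917 (1999).
\bibitem{DLMF} F.~W.~J.~Olver {\em et al.} (eds.), {\em NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Secs.~10.14, 10.19 and 10.20.
\bibitem{Minami} N.~Minami, Commun.\ Math.\ Phys.\ {\bf 177}, 709 (1996).
\bibitem{GV} G.~M.~Graf and A.~Vaghi, Lett.\ Math.\ Phys.\ {\bf 79}, 17 (2007); arXiv:math-ph/0604033, Lemma 2.
\bibitem{DE} A.~Dietlein and A.~Elgart, J.\ Eur.\ Math.\ Soc.\ {\bf 23}, 1257 (2021).
\bibitem{Levin} B.~Ya.~Levin, {\em Distribution of Zeros of Entire Functions} (AMS, 1980), Chap.~I, Theorem 11.
\bibitem{Kato} T.~Kato, {\em Perturbation Theory for Linear Operators} (Springer, 1976), Chaps.~IV and VII.
\bibitem{Wigner} E.~P.~Wigner, Phys.\ Rev.\ {\bf 98}, 145 (1955).
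\end{thebibliography}
\end{document}
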